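\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newcommand{\id}{\operatorname{id}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\OEE}{\mathcal O_{\mathcal E}}
\newcommand{\Pb}{\overline P}
\newcommand{\Nb}{\overline N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{From harmonic functions on $G$ to \\ $G$-equivariant sheaves on $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split reductive group over $\mathbb Q_p$ with Borel subgroup $P=TN$. To an \'etale $T_+$-module over the Fontaine ring, Schneider, Vign\'eras and Z\'abr\'adi attach $G$-equivariant sheaves on $G/P$ which generalize Colmez's $D\boxtimes\mathbb P^1$. They define the action of each element of $G$ as a limit of Riemann sums, and then verify the group law. We give a short proof of their theorem which needs neither step. The sheaf consists of germs at infinity of asymptotically harmonic functions on $G$, and $G$ acts by translation.
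\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notations}\label{notations}

Let $o$ be the ring of integers of a finite extension of $\mathbb Q_p$. For a pro-$p$-group $H$ we write $\Lambda(H)=o[[H]]$, and $\mathcal M(H)$ is the maximal ideal of this ring. Thus $\Lambda(\mathbb Z_p)=o[[X]]$ with $X=[1]-1$, and the Fontaine ring is $\OEE=\varprojlim_n (o/p^n)((X))$.

In the introduction, $G$ is the group of $\mathbb Q_p$-points of a split connected reductive group, and $P=TN$ and $\Pb=T\Nb=w_0Pw_0^{-1}$ are opposite Borel subgroups. The positive root subgroups are parametrized by maps $u_\beta$ such that $N_0=\prod_{\beta>0}u_\beta(\mathbb Z_p)$ is a group. We denote by $T_+$, resp.\ $T_{++}$, the set of $t\in T$ with $\val_p\beta(t)\geq 0$, resp.\ $>0$, for all $\beta>0$, and we put $P_+=N_0T_+$. We identify $G/P$ with $G/\Pb$ by $gP\mapsto gw_0^{-1}\Pb$. The compact open subset $\mathcal C_0=N_0w_0P/P$ then becomes $N_0\Pb/\Pb$.

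Fix a simple root $\alpha$. Let $\ell:N_0\to\mathbb Z_p$ be the $\alpha$-coordinate, $N_\ell$ its kernel, and $\iota=u_\alpha|_{\mathbb Z_p}$ its section. One obtains the ring $\Lambda_\ell(N_0)$ from $\Lambda(N_0)$ by inverting the elements outside $\mathcal M(N_\ell)\Lambda(N_0)$ and completing $\mathcal M(N_\ell)$-adically. Its weak topology has the sets $\mathcal M(N_\ell)^n\Lambda_\ell(N_0)+\mathcal M(N_0)^n$ as a basis at $0$. For $N_0=\mathbb Z_p$ this is the ring $\OEE$. The monoid $T_+$ acts by ring endomorphisms $\varphi_t$ on $\Lambda_\ell(N_0)$ through conjugation, and on $\OEE$ through $\alpha$. The maps $\ell$ and $\iota$ extend to continuous equivariant homomorphisms between the two rings.

An \'etale $T_+$-module over either ring $A$ is a finitely generated $A$-module $M$ with a semilinear action of $T_+$ such that the maps $A\otimes_{A,\varphi_t}M\to M$, $a\otimes m\mapsto a\,(tm)$, are bijective. This condition is preserved by base change, so we have functors
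$$
\mathbb D=\OEE\otimes_\ell-:\mathcal M^{et}_{\Lambda_\ell(N_0)}(T_+)\to\mathcal M^{et}_{\mathcal O_{\mathcal E,\alpha}}(T_+)
\qquad\text{and}\qquad
\mathbb M=\Lambda_\ell(N_0)\otimes_\iota-
$$
between the two categories, with $\mathbb D\mathbb M=\id$. We write $\ell_M:M\to\mathbb D(M)$ and $\iota_D:D\to\mathbb M(D)$ for the canonical maps.

\subsection{General overview}

For $G=GL(2,\mathbb Q_p)$, Colmez \cite{C} extended an \'etale $(\varphi,\Gamma)$-module $D$ with a central character to an equivariant sheaf on $\mathbb P^1(\mathbb Q_p)$. Its global sections $D\boxtimes\mathbb P^1$ are the basis of his construction of the $p$-adic Langlands correspondence. Schneider, Vign\'eras and Z\'abr\'adi \cite{SVZ} generalized the sheaf to every split group. They first build a $P$-equivariant sheaf on the open cell. They then define operators $\mathcal H_g$, for $g\in G$, by a theory of integration relative to special families of compact sets. It has to be shown that the integrals converge, that they preserve a submodule $M_s^{bd}$, that they satisfy a product formula, and that they are compatible when $s\in T_{++}$ varies. Finally the sheaf is extended from the open cell to $G/P$.

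The later work known to us keeps this approach or starts from a given action of $G$. Erd\'elyi and Z\'abr\'adi \cite{EZ} carry the method of \cite{SVZ} over to certain projective limits of \'etale modules. Dotto, Emerton and Gee \cite[\S4]{DEG} treat $GL(2)$ with coefficients by the arguments of Colmez. The sheaves of \cite[\S4.5]{Z18}, used in \cite{JZ}, are built from a representation of $G$.

Our proof goes in the opposite order: we define the sheaf on all of $G/P$ first, and compute its sections afterwards. There are three steps.

1. \ An element $m$ of an \'etale module $M$ has a unique expansion $m=\sum_{b\in J}b\,\psi_b(m)$ whenever $J$ represents the cosets in $N_0t/N_0$. The function $F(c)=\psi_c(m)$ on $P_+$ is harmonic, in the sense that
$$
F(g)=\sum_{b\in J}b\,F(gb)\ .
$$
This equation makes sense for $g\in G$, and it only involves right translations. We take the functions on $G/\Nb$ which are asymptotically bounded and harmonic in the direction of $s$, modulo those which tend to zero. Left translation makes them a $G$-equivariant sheaf on $G/\Pb$.

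2. \ The sections on $\mathcal C_0$ are the elements of $M_s^{bd}$. This follows from two facts: $s^{-k}\bar ns^k$ tends to $1$ for $\bar n\in\Nb$, and a bounded set is almost fixed by a small enough subgroup of $P$.

3. \ An \'etale module $M$ over $\Lambda_\ell(N_0)$ is, with its topology, the module of harmonic functions $P_+\to\mathbb D(M)$. This description gives the topological properties used in step 2, and also the equivalence of the two categories of modules.

\bigskip
Several ingredients are not new. The lattice $D^{++}$ and the estimates in Proposition \ref{D} are Colmez's \cite{Mira}. From \cite{SVZ} we take the operators $\psi_b$, the finite index argument for continuity, the contraction of $\Ker\ell$ by $s$, and the preorder on $T_{++}$ with the expansion which compares the $M_s^{bd}$. A definition of bounded elements inside $M$, without reference to $\mathbb D(M)$, appears in \cite{EZ}. The description of $\Lambda_\ell(N_0)$ as a projective limit is in \cite{Z14}. Step 1 is modelled on the correspondence between measures on $\mathbb P^1(\mathbb Q_p)$ and harmonic cocycles on the tree (see \cite{Tei}), and on Casselman's description of Jacquet modules by asymptotics \cite{Cas}. What is new is the definition of the sheaf by germs, the computation of its sections, and the argument of step 3.

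\subsection{Main theorem}

Let $M$ be an \'etale $T_+$-module over $\Lambda_\ell(N_0)$ and let $D=\mathbb D(M)$. A subset of $D$ is bounded, for the weak topology, when its image in each $D/p^nD$ lies in a finitely generated $o[[X]]$-submodule. For $s\in T_{++}$, let $\psi_s$ be the canonical left inverse of the action of $s$ on $M$ (section \ref{partitions}). Following \cite{SVZ}, put
$$
M_s^{bd}=\big\{m\in M \ \big|\ \{\ell_M(\psi_s^k(u^{-1}m))\mid u\in N_0,\ k\geq0\}\text{ is bounded in }D\big\}\ .
$$

\begin{theorem}[Schneider, Vign\'eras, Z\'abr\'adi]\label{main}
The functors $\mathbb D$ and $\mathbb M$ are quasi-inverse equivalences. For every $M$, the sets
$$
\bigcap_{s\in T_{++}}M_s^{bd}\ ,\qquad M_s^{bd}\quad(s\in T_{++})\ ,\qquad\bigcup_{s\in T_{++}}M_s^{bd}
$$
are dense \'etale $\Lambda(N_0)[T_+]$-submodules of $M$. They are the modules of sections on $\mathcal C_0$ of the images of $D=\mathbb D(M)$ under faithful functors
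$$
\mathbb Y_\cap,\ \mathbb Y_s,\ \mathbb Y_\cup\ :\ \mathcal M^{et}_{\mathcal O_{\mathcal E,\alpha}}(T_+)\ \longrightarrow\ \text{$G$-equivariant sheaves of $o$-modules on $G/P$}\ .
$$
\end{theorem}

The sheaves we construct are those of \cite{SVZ}, because the limit formula for $\mathcal H_g$ is a consequence of our definition (Proposition \ref{riemann}).

\subsection{Structure of the paper}

We work in the axiomatic setting of \cite[\S9]{SVZ}, which costs nothing extra. Section 2 fixes the notations for \'etale modules. In section 3 we define the sheaf and compute its sections. In section 4 we apply this to modules over $\Lambda_\ell(N_0)$ and prove the general form of the main theorem. In section 5 we check the axioms for a split group.

No result of \cite{SVZ}, \cite{C} or \cite{Mira} is used in the proof. Apart from the structure of reductive groups, we quote only the following two facts.
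\begin{itemize}
\item[--] For the weak topology, $\Lambda_\ell(N_0)$ is a topological ring. A finitely generated module carries the quotient topology from a finite free module. This topology does not depend on the generators, it is Hausdorff and complete, and linear maps are continuous (\cite[Lemmas 8.2 and 8.22]{SVig}). This includes the case of $\OEE$.
\item[--] A subgroup of finite index in a topologically finitely generated pro-$p$-group is open (Serre; \cite[Thm.\ 1.17]{DDMS}). Theorem \ref{main} only needs the elementary case of an abelian group.
\end{itemize}

\section{\'Etale $P_+$-modules}

{\sl Let $P=N\rtimes L$ be a locally profinite group and $N_0\subset N$ a compact open subgroup. Put $L_+=\{t\in L\mid tN_0t^{-1}\subset N_0\}$ and $P_+=N_0L_+$. The group $P_0$ of invertible elements of the monoid $P_+$ is open in $P$.}

\subsection{Partitions}\label{partitions}

For $t\in L_+$, a \emph{partition of type $t$} is a set $J\subset N_0t$ of representatives for the cosets in $N_0t/N_0$. Equivalently, $J$ consists of the $ut$, where $u$ runs over representatives for the finite set $N_0/tN_0t^{-1}$. If $J$ and $J'$ are partitions of types $t$ and $t'$, the products $bb'$, for $b\in J$ and $b'\in J'$, are distinct and form a partition of type $tt'$.

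An $o[P_+]$-module $M$ is \emph{\'etale} if, for every partition $J$, each $m\in M$ has a unique expansion
\begin{equation}\label{expansion}
m=\sum_{b\in J}b\,\psi_b(m)\qquad\text{with }\psi_b(m)\in M\ .
\end{equation}
The summand $bM$ depends only on $bN_0$, so $\psi_b$ does not depend on the partition containing $b$. By uniqueness,
\begin{equation}\label{psi}
\psi_{cb}=\psi_b\circ\psi_c\quad\text{for }b,c\in P_+\ ,\qquad \psi_h=h^{-1}\quad\text{for }h\in P_0\ .
\end{equation}
In particular $\psi_{us^k}(m)=\psi_s^k(u^{-1}m)$ for $u\in N_0$ and $s\in L_+$.

Let $t,\tau\in L_+$ and $c\in N_0t$, and let $J$ be a partition of type $t\tau$. The set $cN_0\tau$ is a union of cosets in $N_0t\tau/N_0$, so $J_c:=c^{-1}J\cap N_0\tau$ is a partition of type $\tau$. For any family $(x_b)_{b\in J}$ in $M$, expanding along $J_c$ gives
\begin{equation}\label{partial}
\psi_c\Big(\sum_{b\in J}b\,x_b\Big)=\sum_{b\in J_c}b\,x_{cb}\ .
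\end{equation}

\subsection{Topology and bounded sets}\label{bounded}

\begin{definition}
Let $M$ be an $o[P_+]$-module with an $o$-linear topology, and let $\mathcal V(M)$ be the set of its open $o[P_+]$-submodules. We call $M$ pro-smooth if it is Hausdorff and complete, $\mathcal V(M)$ is a basis of neighborhoods of $0$, and $P_0$ acts with open stabilizers on $M/V$ for all $V\in\mathcal V(M)$.

A subset of a pro-smooth module is bounded if its image in each $M/V$ spans a finitely generated $o$-module.
\end{definition}

Boundedness is preserved by finite unions, spans, closures and continuous linear maps. A finitely generated submodule of $M/V$ is fixed pointwise by an open subgroup $P_1\subset P_0$. A compact set $B\subset P_+$ meets only finitely many cosets $bP_1$, so $BE$ is bounded when $E$ is.

\section{$G$-equivariant sheaf on $G/P$}\label{S3}

{\sl Let $G$ be a locally profinite group with closed subgroups $P=N\rtimes L$ and $\Pb=\Nb\rtimes L$, and let $\Nb_0\subset\Nb$ be a compact open subgroup. We suppose that:

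a) $G/\Pb$ is compact, and the product map $N\times L\times\Nb\to G$ is an open embedding.

b) The set $Z_{++}$ is not empty, where $Z_{++}$ consists of the central elements $s$ of $L$ for which the sequences $(s^kN_0s^{-k})_{k\in\mathbb Z}$ and $(s^{-k}\Nb_0s^k)_{k\in\mathbb Z}$ decrease, have trivial intersection, and exhaust $N$ and $\Nb$ respectively.}

\bigskip
The set $\mathcal C_0=N_0\Pb/\Pb$ is compact and open in $G/\Pb$. For every partition $J$ it is the disjoint union of the $b\,\mathcal C_0$, $b\in J$. We view elements of the ring $C^\infty(G/\Pb,o)$ of locally constant functions as functions on $G$.

Fix a finite non-empty set $S\subset Z_{++}$, and let $S^k$ be the set of products of $k$ elements of $S$. The main case is $S=\{s\}$. Sets with two elements will serve to compare different $s$.

\subsection{Contraction}

Let $C\subset N$ be compact, say $C\subset s^{-r}N_0s^r$ for all $s\in S$. In a product $t\in S^k$ some $s$ occurs $j\geq k/|S|$ times, and then $tCt^{-1}\subset s^{j-r}N_0s^{r-j}$. Hence $tCt^{-1}$ tends to $1$ as $k\to\infty$, uniformly in $t\in S^k$. The same holds for $t^{-1}Ct$ when $C\subset\Nb$ is compact. If $C\subset L$ is compact, we apply the first statement to $\bigcup_{a\in C}aN_0a^{-1}$ and get $CS^k\subset L_+$ for large $k$.

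\begin{lemma}\label{geom}
Let $\Omega\subset G$ and $B\subset P_+$ be compact, and let $f\in C^\infty(G/\Pb,o)$.
\begin{itemize}
\item[(i)] We have $\Omega S^kB\subset\Omega N_0BS^k$. For large $k$, $f(gb)=f(g)$ for all $g\in\Omega S^k$ and $b\in B$.
\item[(ii)] There is a compact set $C\subset L$ such that, for large $k$, each $g\in\Omega S^k\cap N_0\Pb$ can be written
$$
g=c\,\epsilon\qquad\text{with }\ c\in N_0CS^k\subset P_+\ \text{ and }\ \epsilon\in\Nb\ .
$$
The element $\epsilon$ tends to $1$ as $k\to\infty$, uniformly in $g$.
\item[(iii)] There are $r\geq0$ and a compact set $B'\subset P_+$, independent of $k$ and $g$, such that each of these $c$ satisfies $cJ\subset N_0S^{k+r}$ for some partition $J\subset B'$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g=\omega t$ with $\omega\in\Omega$ and $t\in S^k$.

(i) For $b=u\tau$ with $u\in N_0$ and $\tau\in L_+$, we have $gb=\omega(tut^{-1})\tau t$. This gives the inclusion. It also gives $f(gb)=f(\omega\,tut^{-1})$, which equals $f(\omega)=f(g)$ for large $k$ because $\Omega$ is compact.

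(ii) Here $\omega$ lies in the compact set $\Omega\cap N_0\Pb$. So $\omega=ua\bar n$ with $u\in N_0$, with $a$ in a fixed compact set $C\subset L$, and with $\bar n$ in a fixed compact subset of $\Nb$. Take $c=uat$ and $\epsilon=t^{-1}\bar nt$.

(iii) Choose $r$ and $\sigma\in S^r$ with $C^{-1}\sigma\subset L_+$. Take $B'=N_0C^{-1}\sigma$, and $J$ of type $a^{-1}\sigma$.
\end{proof}

\subsection{The sheaf $\mathfrak Y_S$}

Let $M$ be a pro-smooth $o[P_+]$-module.

\begin{definition}
Let $F:G\to M$ be a function which is right invariant under $\Nb$. We call $F$ asymptotically harmonic if, for all $V\in\mathcal V(M)$ and all compact sets $\Omega\subset G$ and $B\subset P_+$, there is $k_0$ such that:
\begin{itemize}
\item[F1.] the image of $\bigcup_{k\geq k_0}F(\Omega S^k)$ in $M/V$ spans a finitely generated $o$-module;
\item[F2.] $F(g)\equiv\sum_{b\in J}b\,F(gb)\bmod V$ for all $k\geq k_0$, all $g\in\Omega S^k$ and all partitions $J\subset B$.
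\end{itemize}
We call $F$ negligible if, for all $V$ and $\Omega$, we have $F(\Omega S^k)\subset V$ for large $k$.
\end{definition}

A negligible function is asymptotically harmonic, by the inclusion in Lemma \ref{geom} (i). Let $Y_S$ be the $o$-module of asymptotically harmonic functions modulo negligible ones. We write $F\sim F'$ when $F-F'$ is negligible.

\begin{proposition}\label{sheaf}
There is a $G$-equivariant sheaf $\mathfrak Y_S$ on $G/\Pb$ whose sections on a compact open set $\mathcal U$ are $1_{\mathcal U}Y_S$. It is functorial for continuous $o[P_+]$-linear maps. For $\emptyset\neq S'\subset S$, the identity on functions induces a morphism $\mathfrak Y_S\to\mathfrak Y_{S'}$.
\end{proposition}

\begin{proof}
Both classes of functions are stable under the left translations ${}^gF(x)=F(g^{-1}x)$, because $g^{-1}\Omega$ is compact. They are stable under multiplication by $f\in C^\infty(G/\Pb,o)$; for F2 this is Lemma \ref{geom} (i). So $Y_S$ is a $C^\infty(G/\Pb,o)$-module with a compatible action of $G$. On the profinite space $G/\Pb$ this is the same as an equivariant sheaf, the restriction to $\mathcal U$ being multiplication by $1_{\mathcal U}$. The last two assertions are immediate from the definition.
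\end{proof}

\begin{remark}\label{detect}{\rm
A morphism of $G$-equivariant sheaves is determined by its effect on sections on $\mathcal C_0$. It is injective, resp.\ bijective, if it is so on these sections. Indeed, a compact open set is a finite disjoint union of translates of compact open sets $\mathcal U\subset\mathcal C_0$, and the sections on $\mathcal U$ are a natural direct summand of those on $\mathcal C_0$.}
\end{remark}

\subsection{Sections on $\mathcal C_0$}

{\sl We suppose now that the pro-smooth module $M$ is \'etale and that the maps $\psi_b$ are continuous.}

\bigskip
For $m\in M$ put $E_S(m)=\{\psi_c(m)\mid c\in N_0S^k,\ k\geq0\}$, and let
$$
M_S^{bd}=\{m\in M\mid E_S(m)\text{ is bounded}\}\ .
$$
For any $m\in M$ we define $F_m:G\to M$ by
$$
F_m(c\bar n)=\psi_c(m)\quad\text{for }c\in P_+,\ \bar n\in\Nb\ ,\qquad F_m=0\ \text{ outside }P_+\Nb\ .
$$

\begin{theorem}\label{sections}
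$M_S^{bd}$ is an \'etale $o[P_+]$-submodule of $M$, and $m\mapsto F_m$ induces a $P_+$-equivariant isomorphism $M_S^{bd}\to\mathfrak Y_S(\mathcal C_0)$, natural in $M$.
\end{theorem}

\begin{proof}
Throughout, $V\in\mathcal V(M)$ is arbitrary and congruences are modulo $V$. They may be multiplied by elements of $P_+$.

a) {\sl If $m\in M_S^{bd}$, then $F_m$ is asymptotically harmonic.} Let $g\in\Omega S^k$ with $k$ large. If $g\notin N_0\Pb$, then $gB$ does not meet $N_0\Pb$, by Lemma \ref{geom} (i) for $f=1_{\mathcal C_0}$. In this case $F_m$ vanishes at $g$ and on $gB$. Otherwise write $g=c\epsilon$ as in Lemma \ref{geom} (ii). With $J\subset B'$ as in Lemma \ref{geom} (iii),
$$
F_m(g)=\psi_c(m)=\sum_{b\in J}b\,\psi_{cb}(m)
$$
lies in the span of the bounded set $B'E_S(m)$. This proves F1, for every $\Omega$.

Now let $b\in B$. Then $cb\in N_0CN_0BS^k$. By F1 for the compact set $N_0CN_0B$, there is an open subgroup $P_1\subset P_0$, independent of $k$, $g$ and $b$, which fixes $F_m(cb)=\psi_{cb}(m)$ modulo $V$. The set $P_1\Nb$ is a neighborhood of $1$ in $G$, and $b^{-1}\epsilon b$ tends to $1$ uniformly. So for large $k$ we have $b^{-1}\epsilon b\in h\Nb$ for some $h\in P_1$. Then $gb\in cbh\Nb$, and
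$$
F_m(gb)=h^{-1}\psi_{cb}(m)\equiv\psi_{cb}(m)=\psi_b(F_m(g))\ .
$$
Thus F2 is the expansion \eqref{expansion} of $F_m(g)$.

\smallskip
b) {\sl If $m\in M$ and $F_m\sim0$, then $m=0$.} For a partition $J$ of type in $S^k$ with $k$ large, we have $m=\sum_{b\in J}b\,F_m(b)\in V$.

\smallskip
c) {\sl If $F$ is asymptotically harmonic and vanishes outside $N_0\Pb$, then $F\sim F_m$ for some $m\in M_S^{bd}$.} By F2 for $\Omega=N_0$ and $B=N_0\cup N_0S$, there is $k_V$ such that
\begin{equation}\label{iterate}
F(c)\equiv\sum_{b\in J}b\,F(cb)\qquad\text{for }c\in N_0S^k,\ k\geq k_V\ ,
\end{equation}
whenever the type of $J$ lies in $S\cup\{1\}$. We can apply this again to each $F(cb)$. Hence \eqref{iterate} holds, with the same $k_V$, for every partition whose type is a product of elements of $S$. (The partitions of type $1$ allow us to change the representatives.)

Let $\sigma=\prod_{s\in S}s$. Choose a partition $J^j$ of type $\sigma^j$ for each $j\geq0$, and put
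$$
m_j=\sum_{b\in J^j}b\,F(b)\ .
$$
For $t\in S^k$ and $k\leq j$, the element $t^{-1}\sigma^j$ is a product of elements of $S$. So \eqref{partial} and \eqref{iterate} give
\begin{equation}\label{approx}
\psi_c(m_j)\equiv F(c)\qquad\text{for }c\in N_0S^k,\ k_V\leq k\leq j\ .
\end{equation}
Expanding $m_j$ along one partition of type in $S^{k_V}$, we see that $m_j$ modulo $V$ is independent of $j\geq k_V$. Hence $(m_j)$ converges to some $m\in M$. As $\psi_c$ is continuous, \eqref{approx} gives
\begin{equation}\label{agree}
F_m(c)=\psi_c(m)\equiv F(c)\qquad\text{for }c\in N_0S^k,\ k\geq k_V\ .
\end{equation}
By F1 for $F$, the $\psi_c(m)$ with $c\in N_0S^k$ and $k$ large span a finitely generated submodule of $M/V$. The rest of $E_S(m)$ is a finite union of bounded sets $\psi_t(N_0m)$. So $m\in M_S^{bd}$.

By a), the function $F'=F-F_m$ is asymptotically harmonic. It vanishes outside $N_0\Pb$. For $g=c\epsilon$ and $J$ as in Lemma \ref{geom} (ii), (iii), with $k$ large, F2 and \eqref{agree} give
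$$
F'(g)=F'(c)\equiv\sum_{b\in J}b\,F'(cb)\equiv0\ .
$$
So $F'$ is negligible. By a), b), c), the map of the theorem is bijective.

\smallskip
d) {\sl Equivariance.} For every $m\in M$ and every partition $J$ we have
\begin{equation}\label{equivariance}
F_m\sim\sum_{b\in J}{}^bF_{\psi_b(m)}\ .
\end{equation}
Indeed, both sides vanish outside $N_0\Pb$. An element $g\in\Omega S^k\cap N_0\Pb$ lies in $bN_0\Pb$ for exactly one $b\in J$. For large $k$, Lemma \ref{geom} (ii) applied to $b^{-1}\Omega$ gives $g=bc\epsilon$ with $c\in P_+$, and both sides take the value $\psi_{bc}(m)$ at $g$.

Applied to $bm$, formula \eqref{equivariance} says that $F_{bm}\sim{}^bF_m$. If $m\in M_S^{bd}$, then ${}^bF_m\sim F_{m'}$ with $m'\in M_S^{bd}$ by c), and $bm=m'$ by b). So $M_S^{bd}$ is stable under $P_+$ and the bijection is equivariant. The module $\mathfrak Y_S(\mathcal C_0)$ is \'etale because $\mathcal C_0$ is the disjoint union of the $b\,\mathcal C_0$, $b\in J$. Finally, an $o[P_+]$-linear map between \'etale modules commutes with the $\psi_b$, which gives naturality.
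\end{proof}

\subsection{The operators $\mathcal H_g$}

This subsection identifies our sheaf with the earlier ones. It is not used in the proof of Theorem \ref{main}. Let $S=\{s\}$ and $g\in G$. For $u$ in the compact open set $U_g=\{u\in N_0\mid gu\in N_0\Pb\}$, define $c(g,u)\in N_0L$ by $gu\in c(g,u)\Nb$.

\begin{proposition}\label{riemann}
For $m\in M_S^{bd}=1_{\mathcal C_0}Y_S$ we have
$$
1_{\mathcal C_0}\,g\,m=\lim_{k\to\infty}\ \sum_u\big(c(g,u)s^k\big)\,\psi_s^k(u^{-1}m)\ ,
$$
where $u$ runs over any set of representatives for $U_g/s^kN_0s^{-k}$.
\end{proposition}

\begin{proof}
Put $m'=1_{\mathcal C_0}gm$ and $b_u=c(g,u)s^k$. For large $k$ we have $gus^k=b_u\epsilon_u$, where $b_u\in P_+$ and $\epsilon_u\in\Nb$ lies in the stabilizer of $\mathcal C_0$, which is open. So $g\mathcal C_0\cap\mathcal C_0$ is the disjoint union of the sets $gus^k\mathcal C_0=b_u\mathcal C_0$. By \eqref{equivariance}, multiplication by $1_{b\mathcal C_0}$ is $b\,\psi_b$. Hence $m'=\sum_ub_u\psi_{b_u}(m')$. Since $F_{m'}\sim1_{\mathcal C_0}\,{}^gF_m$, for given $V$ and large $k$ we have $\psi_{b_u}(m')=F_{m'}(gus^k)\equiv F_m(us^k)\bmod V$ for all $u$.
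\end{proof}

The limit is the definition of $\mathcal H_{g,s}(m)$ in \cite{SVZ}, and for $GL(2)$ it is the formula of \cite[Lemme II.1.2]{C}. The translates of $\mathcal C_0$ cover $G/\Pb$, so these operators and the projectors $b\,\psi_b$ determine the equivariant sheaf. The relations H1, H2, H3 of \cite{SVZ} are now automatic, since they hold for the operators $1_{\mathcal C_0}\,g\,1_{\mathcal C_0}$ on any equivariant sheaf.

\section{\'Etale $L_+$-modules over $\OEE$ and $\Lambda_\ell(N_0)$}\label{S4}

{\sl We add to the hypotheses of section \ref{S3} the following ones.

c) $N_0$ is a $p$-adic Lie group. We are given continuous homomorphisms $\ell:N_0\to\mathbb Z_p$, $\iota:\mathbb Z_p\to N_0$ and $\alpha:L_+\to\mathbb Z_p-\{0\}$ such that $\ell\circ\iota=\id$ and
$$
\ell(tut^{-1})=\alpha(t)\ell(u)\ ,\quad t\iota(x)t^{-1}=\iota(\alpha(t)x)\qquad\text{for }t\in L_+,\ u\in N_0,\ x\in\mathbb Z_p\ .
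$$

d) $L$ has an open pro-$p$-subgroup which is topologically finitely generated.}

\bigskip
The group $N_0$ is pro-$p$, being isomorphic to arbitrarily small open subgroups of itself. We use the definitions of section \ref{notations} with $L_+$ in place of $T_+$. We put $R=\Lambda_\ell(N_0)$, $\nu(t)=\val_p\alpha(t)$ and $X_r=(1+X)^{p^r}-1$. For $s\in Z_{++}$ we have $\nu(s)>0$, since $\alpha(s)^k=\ell(s^k\iota(1)s^{-k})$ tends to $0$. Hypothesis d) is used once, in Proposition \ref{D} (i). It can be dropped if one only considers modules on which $L_+$ acts continuously.

\subsection{The ring $\Lambda_\ell(N_0)$}

We embed $o[[X]]$ in $\Lambda(N_0)$ by $\iota$. Let $n\geq1$, and let $H$ be an open subgroup of $N_\ell$ which is normal in $N_0$. For large $r$ the element $\iota(p^r)$ is central in $N_0/H$, and we put
$$
R_{n,H}=(o/p^n)[[N_0/H]][1/X_r]=\bigoplus_{v\in N_\ell/H}v\,(o/p^n)((X))\ .
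$$
Then $R=\varprojlim R_{n,H}$, and the weak topology is the limit of the $X$-adic topologies. Indeed, the kernels of the maps $\Lambda(N_\ell)\to(o/p^n)[N_\ell/H]$ are cofinal with the powers of $\mathcal M(N_\ell)$. In $(o/p^n)[[N_0/H]]$ the ideal generated by $\mathcal M(N_\ell)$ is nilpotent, and the quotient is the power series ring in $X$ over the residue field of $o$. So inverting $X_r$ inverts every element outside this ideal, and the $X_r$-adic topology is the $\mathcal M(N_0)$-adic one.

\begin{lemma}\label{ring}
Let $M$ be an \'etale $L_+$-module over $R$.
\begin{itemize}
\item[(i)] $M$ is an \'etale $o[P_+]$-module, and the maps $b$ and $\psi_b$ are continuous for all $b\in P_+$.
\item[(ii)] For $s\in Z_{++}$, every neighborhood of $0$ in $M$ contains $s^k\Ker\ell_M$ for large $k$.
\item[(iii)] $o[N_0]\iota(\OEE)$ is dense in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $t\in L_+$ and $U=tN_0t^{-1}$. Define $R'=\varprojlim\,(o/p^n)[[U/H]][1/X_r]$, using only those $H$ and $r$ for which $H\subset U$ and $\iota(p^r)\in U$. Conjugation by $t$ carries $N_0$, $N_\ell$, $\iota(\mathbb Z_p)$ onto $U$, $U\cap N_\ell$, $U\cap\iota(\mathbb Z_p)$. So $\varphi_t$ is a topological isomorphism from $R$ onto $R'$. Moreover $R=\bigoplus_{u\in N_0/U}uR'$ topologically, because this holds at each level $(n,H)$. This proves (i) for $R$.

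The bijectivity of $R\otimes_{R,\varphi_t}M\to M$ now amounts to \eqref{expansion}. If $m_1,\dots,m_d$ generate $M$, so do the $tm_i$. Continuity follows from the formulas
$$
t\Big(\sum_ir_im_i\Big)=\sum_i\varphi_t(r_i)\,tm_i\ ,\qquad\psi_t\Big(\sum_ir_i\,tm_i\Big)=\sum_i\psi_t(r_i)\,m_i\ .
$$

(ii) Let $I$ be the kernel of $R\to R_{n,H}$. A given neighborhood of $0$ contains $IM=\sum_iIm_i$ for suitable $n$ and $H$. The kernel of $\ell:R\to\OEE$ is the closed ideal generated by the $v-1$, $v\in N_\ell$. Hence $\varphi_s^k$ maps it into $I$ once $s^kN_\ell s^{-k}\subset H$. It remains to note that $\Ker\ell_M=(\Ker\ell)M$.

(iii) This set maps onto each $R_{n,H}$.
\end{proof}

\subsection{Modules over $\OEE$}

Let $D$ be an \'etale $L_+$-module over $\OEE$. We make $D$ an $o[P_+]$-module by letting $u\in N_0$ act as $(1+X)^{\ell(u)}$. Fix $s\in Z_{++}$ and put $q=p^{\nu(s)}\geq2$. For $k\geq0$, each $d\in D$ has a unique expansion
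\begin{equation}\label{expD}
d=\sum_{0\leq x<q^k}(1+X)^x\,s^kd_{x,k}\ .
\end{equation}

\begin{proposition}\label{D}
\begin{itemize}
\item[(i)] $D$ is pro-smooth. Its bounded sets in the sense of section \ref{bounded} are those of the weak topology.
\item[(ii)] If $E\subset D$ is bounded and $e\geq0$, the union of the $N_0tE$, for $t\in L_+$ with $\nu(t)\leq e$, is bounded.
\item[(iii)] For each $d\in D$, the set of all $d_{x,k}$ is bounded.
\end{itemize}
\end{proposition}

\begin{proof}
Since $D=\varprojlim D/p^nD$ topologically, we may assume $p^nD=0$. A lattice is a finitely generated $o[[X]]$-submodule which generates $D$. The lattices form a basis of neighborhoods of $0$, their union is $D$, and a quotient of two nested lattices is finite. For a lattice $D'$ put $\Phi(D')=o[[X]]\,sD'$. This is again a lattice, and
\begin{equation}\label{Phi}
\Phi^k(D')=\sum_{0\leq x<q^k}(1+X)^xs^kD'=\{d\in D\mid d_{x,k}\in D'\text{ for all }x\}\ .
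\end{equation}
Fix a lattice $D_0$. Choose $\xi=X^{p^i}$ with $i\geq n$ so large that $\xi D_0\subset\Phi(D_0)\subset\xi^{-1}D_0$. Modulo $p$, the series $\varphi_s(X)$ is $X^q$ times a unit of $o[[X]]$. So modulo $p^n$, the series $\varphi_s(\xi)$ is $\xi^q$ times such a unit, and $\Phi(\xi^jD_0)=\xi^{qj}\Phi(D_0)$ for $j\in\mathbb Z$. As $qj-1\geq j+1$ for $j\geq2$, induction on $k$ gives
\begin{equation}\label{estimates}
\Phi^k(\xi^2D_0)\subset\xi^{k+2}D_0\ ,\qquad\Phi^k(\xi^{-2}D_0)\supset\xi^{-k-2}D_0\ .
\end{equation}
Let $D^{++}$ be the $o[[X]]$-module of those $d$ for which $s^kd$ tends to $0$. It contains $\xi^2D_0$ by \eqref{estimates}. If $d\in D^{++}$, then $s^kd\in D_0\subset\Phi^k(\xi^{-2}D_0)$ for some $k$, so $d\in\xi^{-2}D_0$ by \eqref{Phi}. Hence $D^{++}$ is a lattice. It is stable under $L_+$, because each $t\in L_+$ acts continuously and commutes with $s$.

(i) As $X$ divides $\varphi_t(X)$, the lattices $X^jD^{++}$ with $j\geq0$ are stable under $P_+$, and they form a basis at $0$. The quotient $D/X^jD^{++}$ is the union of the finite $P_0$-modules $X^{-j'}D^{++}/X^jD^{++}$. On each of them an open subgroup of $N_0$ acts trivially. So does an open subgroup of $L$, by d) and Serre's theorem. Hence $D$ is pro-smooth. In either sense, a set is bounded if and only if it lies in a lattice.

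(ii) Let $E\subset X^{-j}D^{++}$ with $j\geq0$. If $\nu(t)\leq e$, then $\varphi_t(X)$ divides $X_e$, so $N_0tE\subset X_e^{-j}D^{++}$.

(iii) By \eqref{estimates} and \eqref{Phi}, all but finitely many $d_{x,k}$ lie in $\xi^{-2}D_0$.
\end{proof}

\subsection{Modules over $\Lambda_\ell(N_0)$}

Let $M$ be an \'etale $L_+$-module over $R$ and $D=\mathbb D(M)$. The map $\ell_M$ is $P_+$-equivariant, continuous and surjective. It is open, because $\ell:R\to\OEE$ has a continuous section. For $c\in P_+$ put $\lambda_c=\ell_M\circ\psi_c:M\to D$. By \eqref{expansion} and \eqref{psi}, for every partition $J$,
\begin{equation}\label{harmonic}
\lambda_c(m)=\sum_{b\in J}b\,\lambda_{cb}(m)\ .
\end{equation}

\begin{proposition}\label{M}
Let $s\in Z_{++}$. The submodules
$$
V_{W,k}=\{m\in M\mid\lambda_c(m)\in W\text{ for all }c\in N_0s^k\}\qquad(W\in\mathcal V(D),\ k\geq0)
$$
form a basis of neighborhoods of $0$ in $M$, and $M$ is pro-smooth.
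\end{proposition}

\begin{proof}
It is enough to impose the condition for $c$ in one partition of type $s^k$, so $V_{W,k}$ is open. By \eqref{expansion},
$$
V_{W,k}=\sum_{c\in N_0s^k}c\,\ell_M^{-1}(W)\ .
$$
As $s$ is central in $L$, this module is stable under $P_+$.

The open $o[N_0]$-submodules $V$ of $M$ form a basis at $0$. Given one, choose $k$ with $s^k\Ker\ell_M\subset V$ by Lemma \ref{ring} (ii). The open submodule $\{m\mid s^km\in V\}$ contains $\Ker\ell_M$. Since $\ell_M$ is open, it therefore contains $\ell_M^{-1}(W)$ for some $W\in\mathcal V(D)$. Thus $V_{W,k}\subset V$.

Finally, $M$ is spanned by the $cm$ with $c\in N_0s^k$ and $m\in M$. For $h\in P_0$ close to $1$, the element $h'=c^{-1}hc$ lies in $P_0$ and fixes $\ell_M(m)$ modulo $W$. Then $hcm-cm=c(h'm-m)\in V_{W,k}$.
\end{proof}

\subsection{Equivalence of categories}

\begin{theorem}\label{equivalence}
The functors $\mathbb D$ and $\mathbb M$ are quasi-inverse equivalences between the \'etale $L_+$-modules over $\Lambda_\ell(N_0)$ and over $\OEE$.
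\end{theorem}

\begin{proof}
a) Let $\mathrm{Har}(D)$ be the module of functions $\eta:P_+\to D$ with $\eta(c)=\sum_{b\in J}b\,\eta(cb)$ for all $c$ and all partitions $J$. Give it the topology of pointwise convergence. By \eqref{harmonic} and Proposition \ref{M}, the map $m\mapsto(\lambda_c(m))_c$ is a topological embedding $M\to\mathrm{Har}(D)$. We show that it is onto.

Given $\eta$, choose partitions $J^j$ of type $s^j$ and lifts $x_b\in M$ of the $\eta(b)$. Put $m_j=\sum_{b\in J^j}b\,x_b$. By \eqref{partial}, $\lambda_c(m_j)=\eta(c)$ for all $c\in N_0t$, as soon as $t^{-1}s^j\in L_+$. By Proposition \ref{M} the sequence $(m_j)$ converges, and its limit maps to $\eta$.

b) As $\mathbb D\mathbb M=\id$, it suffices to show that $\mathbb D$ is fully faithful. Let $f:\mathbb D(M)\to\mathbb D(M')$ be a morphism. By a), there is a unique map $\tilde f:M\to M'$ with $\lambda_c\circ\tilde f=f\circ\lambda_c$ for all $c$, and it is $o$-linear and continuous. Any morphism lifting $f$ satisfies these equations. So we only have to show that $\tilde f$ is a morphism.

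It commutes with the $\psi_b$, because $\lambda_c\circ\psi_b=\lambda_{bc}$. Expanding $\tilde f(bm)$ along a partition containing $b$, we deduce that $\tilde f(bm)=b\tilde f(m)$. In particular $\tilde f$ commutes with $o[N_0]$, hence with $X^{-1}$. These generate a dense subring of $R$ by Lemma \ref{ring} (iii), so $\tilde f$ is $R$-linear.
\end{proof}

From now on we identify $M$ with $\mathbb M(D)$.

\subsection{The module $M_s^{bd}$ and its dependence on $s$}

By Lemma \ref{ring} (i) and Proposition \ref{M}, Theorem \ref{sections} applies to $M$.

\begin{proposition}\label{bd}
\begin{itemize}
\item[(i)] An element $m$ lies in $M_S^{bd}$ if and only if $\ell_M(E_S(m))$ is bounded in $D$. In particular $M_{\{s\}}^{bd}$ is the module $M_s^{bd}$ of the introduction.
\item[(ii)] $M_s^{bd}$ is a $\Lambda(N_0)$-submodule of $M$, and it contains the dense submodule $o[N_0]\iota_D(D)$.
\end{itemize}
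\end{proposition}

\begin{proof}
(i) The condition is necessary because $\ell_M$ is continuous. Conversely, let $s\in S$ and let $J$ be a partition of type $s^k$. The maps $\lambda_c$, $c\in J$, identify $M/V_{W,k}$ with $(D/W)^J$, and each of them sends $E_S(m)$ into $\ell_M(E_S(m))$.

(ii) We have $E_{\{s\}}(um)=E_{\{s\}}(m)$ for $u\in N_0$. By continuity, for $\mu\in\Lambda(N_0)$ the set $E_{\{s\}}(\mu m)$ lies in the closed span of $E_{\{s\}}(m)$. So $M_s^{bd}$ is a $\Lambda(N_0)$-module.

Applying $\iota_D$ to \eqref{expD} gives $\iota_D(d)=\sum_x\iota(x)s^k\,\iota_D(d_{x,k})$. The elements $\iota(x)s^k$, $0\leq x<q^k$, lie in distinct cosets of $N_0s^k/N_0$. Hence, for $c\in N_0s^k$, the element $\lambda_c(\iota_D(d))$ is zero or belongs to some $N_0d_{x,k}$. By (i) and Proposition \ref{D} (iii), $\iota_D(d)\in M_s^{bd}$. Density follows from Lemma \ref{ring} (iii).
\end{proof}

For $s_1,s_2\in Z_{++}$, write $s_1\leq s_2$ if $s_1^a=s_2^{a'}z$ for some integers $a,a'\geq1$ and some $z\in L_+$ with $\nu(z)=0$. This relation is reflexive and transitive. It contains the relation of \cite[\S9.4]{SVZ}, so it is right filtered whenever that one is.

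\begin{lemma}\label{compare}
If $s_1\leq s_2$, then $M_{s_1}^{bd}=M_{\{s_1,s_2\}}^{bd}\subset M_{s_2}^{bd}$.
\end{lemma}

\begin{proof}
Only the inclusion $M_{s_1}^{bd}\subset M_{\{s_1,s_2\}}^{bd}$ needs a proof. Let $m\in M_{s_1}^{bd}$, $t=s_1^is_2^j$ and $c\in N_0t$. Put $e=\lceil j/a'\rceil$ and $\tau=s_2^{a'e-j}z^e\in L_+$. Then $t\tau=s_1^{i+ae}$ and $\nu(\tau)\leq a'\nu(s_2)$. By \eqref{harmonic} for a partition of type $\tau$, the element $\lambda_c(m)$ lies in the span of $N_0\tau\,\ell_M(E_{\{s_1\}}(m))$. We conclude by Propositions \ref{D} (ii) and \ref{bd} (i).
\end{proof}

\begin{theorem}\label{general}
For each $s\in Z_{++}$ there is a faithful functor $M\mapsto\mathfrak Y_s$, from the \'etale $L_+$-modules over $\Lambda_\ell(N_0)$ to the $G$-equivariant sheaves on $G/\Pb$, with $\mathfrak Y_s(\mathcal C_0)=M_s^{bd}$. If $\leq$ is right filtered, there are also faithful functors $M\mapsto\mathfrak Y_\cap$ and $M\mapsto\mathfrak Y_\cup$ with $\mathfrak Y_\cap\subset\mathfrak Y_s\subset\mathfrak Y_\cup$ and
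$$
\mathfrak Y_\cap(\mathcal C_0)=\bigcap_{s\in Z_{++}}M_s^{bd}\ ,\qquad\mathfrak Y_\cup(\mathcal C_0)=\bigcup_{s\in Z_{++}}M_s^{bd}\ .
$$
All these modules of sections are dense \'etale $\Lambda(N_0)[L_+]$-submodules of $M$.
\end{theorem}

\begin{proof}
Take $\mathfrak Y_s=\mathfrak Y_{\{s\}}$. Its sections on $\mathcal C_0$ are given by Theorem \ref{sections} and Proposition \ref{bd} (i). For $s_1\leq s_2$, Proposition \ref{sheaf} gives morphisms
$$
\mathfrak Y_{s_1}\longleftarrow\mathfrak Y_{\{s_1,s_2\}}\longrightarrow\mathfrak Y_{s_2}\ .
$$
The function $F_m$ does not depend on $S$, so on $\mathcal C_0$ they are the equality and the inclusion of Lemma \ref{compare}. By Remark \ref{detect} the first is bijective and the second is injective. We obtain embeddings $\mathfrak Y_{s_1}\to\mathfrak Y_{s_2}$. By the same remark they are transitive and natural in $M$.

If $\leq$ is right filtered, put $Y_\cup=\varinjlim_sY_{\{s\}}$ and $Y_\cap=\bigcap_sY_{\{s\}}\subset Y_\cup$. These are $C^\infty(G/\Pb,o)$-modules with a compatible action of $G$, so they define equivariant sheaves $\mathfrak Y_\cup$ and $\mathfrak Y_\cap$. Multiplying by the idempotent $1_{\mathcal C_0}$ gives the stated sections.

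The sections on $\mathcal C_0$ of an equivariant sheaf always form an \'etale $o[P_+]$-module. Ours are dense $\Lambda(N_0)$-submodules of $M$ by Proposition \ref{bd} (ii). A morphism $M\to M'$ is continuous, so it is zero if it vanishes on a dense subset. Hence the functors are faithful.
\end{proof}

\section{Connected reductive split group}

\begin{proof}[Proof of Theorem \ref{main}]
We return to the notations of section \ref{notations}, with $L=T$ and $\Nb_0=w_0N_0w_0^{-1}$. Then $L_+=T_+$ and $Z_{++}=T_{++}$, which is not empty. Hypothesis a) holds because the flag variety is projective and the big cell is open. Hypothesis c) holds because $tu_\beta(x)t^{-1}=u_\beta(\beta(t)x)$. For d), take the subgroup $(1+p\mathbb Z_p)^{\dim T}$ of $T$.

It remains to see that $\leq$ is right filtered. We have $s\leq s'$ as soon as
$$
\frac{\val_p\beta(s)}{\val_p\alpha(s)}\ \geq\ \frac{\val_p\beta(s')}{\val_p\alpha(s')}\qquad\text{for all simple roots }\beta\neq\alpha\ ,
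$$
because then $z=s^{\nu(s')}s'^{-\nu(s)}$ lies in $T_+$ and $\nu(z)=0$. The simple roots are linearly independent, so there is $t\in T$ with $\val_p\alpha(t)>0$ and $\val_p\beta(t)=0$ for the other simple roots. Given $s_1,s_2\in T_{++}$, the ratios for $s_1t^k$ tend to $0$ as $k\to\infty$. Hence $s_1\leq s_1t^k$ and $s_2\leq s_1t^k$ for large $k$.

Theorems \ref{equivalence} and \ref{general} therefore apply. The functors $\mathbb Y_\cap$, $\mathbb Y_s$, $\mathbb Y_\cup$ are the composites of $\mathbb M$ with the functors of Theorem \ref{general}.
\end{proof}

\begin{remark}{\rm
If $\alpha$ is the only simple root, then $M=D$, and $M_s^{bd}=D$ for all $s$ by Proposition \ref{bd} (ii). All the sheaves then coincide. For $G=GL(2,\mathbb Q_p)$ and $D$ with a central character, their global sections are Colmez's $D\boxtimes\mathbb P^1$ by Proposition \ref{riemann}.}
\end{remark}

\end{document}
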